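# Completeness of $\mathbb Z_{2k}$-code vertex operator algebras, and extensions of tensor products of $\mathfrak{sl}_2$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada and Yamauchi attached to a $\mathbb Z_{2k}$-code $D$ a simple current extension $U_D$ of a tensor power $(U^0)^{\otimes\ell}$, classified its twisted modules, and realized them in a lattice module. We remove the simple current hypothesis. For $k\notin\{3,5,7,11,29\}$, every simple conformal extension of $(U^0)^{\otimes\ell}$ of CFT type is a code algebra, and this fails for each of the five excluded values. More generally, we classify the extensions of any tensor product of the algebras $U^0$, affine $\mathfrak{sl}_2$ algebras, their parafermion algebras, and lattice algebras, at arbitrary positive integer levels.

## 1. Introduction

A vertex operator algebra (VOA) is *strongly rational* if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. An *extension* of a VOA $U$ is a simple VOA of CFT type containing $U$ with the same conformal vector. Isomorphisms of extensions are the identity on $U$. A *super-extension* is a simple vertex operator superalgebra whose even part is an extension and whose odd part is nonzero, with weights in $\frac12+\mathbb Z$.

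### 1.1 Known results

Fix $k\ge2$. Let $U^0$ be the commutant of the diagonal lattice VOA $V_{\mathbb Z\gamma}$, $\langle\gamma,\gamma\rangle=2k$, in $L_{k-1}(\mathfrak{sl}_2)\otimes L_1(\mathfrak{sl}_2)$. The simple currents of $(U^0)^{\otimes\ell}$ are modules $U_\xi$, $\xi\in\mathbb Z_{2k}^\ell$, of conformal weight $h(\xi)\equiv\frac{k-1}{4k}\,\xi\cdot\xi\pmod{\mathbb Z}$. Call a code $D\le\mathbb Z_{2k}^\ell$ *even* if $h(D)\subset\mathbb Z$, and *odd* if $h$ defines a surjective homomorphism $D\to\frac12\mathbb Z/\mathbb Z$.

Yamada and Yamauchi [YY, Theorems 5.7, 6.4, 6.6–6.8] proved that $U_D=\bigoplus_{\xi\in D}U_\xi$ is an extension for even $D$ and a super-extension for odd $D$. For even $D$ they classified the irreducible $\chi$-twisted modules, $\chi\in D^*=\operatorname{Hom}(D,\mathbb C^\times)$. They realized these modules, and the irreducible modules for odd $D$, inside $V_{(N^\circ)^\ell}$, where $N=\sqrt2A_{k-1}$. The parafermion analogue is [AYY]. These theorems assume that the extension is built from simple currents.

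Without that assumption, the best results I know are the following.

* Kirillov and Ostrik [KO] classified the extensions of a single $L_m(\mathfrak{sl}_2)$.
* Stanev [St] treated two factors. Gannon [G] classified the modular invariants for two factors, and for any number of factors when $\gcd(m_i+2,m_j+2)\le3$ for $i\ne j$. The latter condition excludes tensor powers at every level above one.
* Davydov, Nikshych and Ostrik [DNO] described étale algebras in a product of two categories. Continuing [DMNO], they found all relations among the Witt classes of the $\mathfrak{sl}_2$ categories. Witt classes determine the module category of a maximal extension, but do not list the extensions.
* Booker and Davydov [BD] showed that powers of the Fibonacci category have no nontrivial connected étale algebras.
* Framed VOAs are two-step simple current extensions [DGH, LY].

### 1.2 New results

**Theorem A.**

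1. Let $k\notin\{3,5,7,11,29\}$ and $\ell\ge1$. Every extension $V$ of $(U^0)^{\otimes\ell}$ is isomorphic to $U_D$ for a unique even code $D$. Every super-extension is isomorphic to $U_D$ for a unique odd code. Consequently, the classification and lattice realization of irreducible $g$-twisted modules in [YY] hold for every extension $V$ and every automorphism $g$ fixing $(U^0)^{\otimes\ell}$ pointwise.
2. Extensions that are not code extensions exist for $(k,\ell)=(3,16)$, $(5,3)$, $(7,2)$, $(11,1)$ and $(29,1)$.

The five exceptional values are covered by a general classification, which we now state.

Write $[0],\dots,[m]$ for the irreducible $L_m(\mathfrak{sl}_2)$-modules. Let $\mathcal P_m$ be the braided fusion category spanned by the $[a]$ with $a$ even. The adjoint subcategory $\mathcal C_{\rm ad}$ of a fusion category is generated by the summands of $X\otimes X^*$ for simple $X$.

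Say that a strongly rational VOA *has level $m$* if its non-vacuum irreducible modules have positive conformal weight and the adjoint subcategory of its module category is braided equivalent to $\mathcal P_m$. Lattice VOAs have level $1$. The algebras $L_m(\mathfrak{sl}_2)$, $K(\mathfrak{sl}_2,m)$, and $U^0$ with $k=m+1$ have level $m$ (Lemma 7.1).

Let $U=U_1\otimes\cdots\otimes U_r$, with $U_i$ of level $m_i$, and put
$$\mathcal P=(\operatorname{Rep}U)_{\rm ad}=\mathcal P_{m_1}\boxtimes\cdots\boxtimes\mathcal P_{m_r}.$$
Let $I_{\rm ev}=\{i:m_i\text{ is even}\}$ and $I_4=\{i:m_i=4\}$. Identify binary words with their supports. For $b\in\mathbb F_2^{I_{\rm ev}}$, let $J^b$ be the invertible object with component $[m_i]$ at each $i\in b$ and $[0]$ elsewhere.

A *block* is a set $S$ of indices whose levels form one of the multisets below. Each block has a binary code $B_S$.

| Levels of $S$ | $B_S$ |
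|---|---|
| $(10)$ | $0$ |
| $(6,6)$ | $\{00,11\}$ |
| $(28)$, $(8,3)$, $(8,28)$, $(8,3,3)$, $(8,3,28)$, $(8,28,28)$ | $\mathbb F_2^{S\cap I_{\rm ev}}$ |

A *datum* is a triple $(\Pi,B,C)$ as follows.

* $\Pi$ is a set of pairwise disjoint blocks.
* $B\le\mathbb F_2^{I_{\rm ev}}$ contains $B_S$ for all $S\in\Pi$, and $\sum_{i\in b}m_i\equiv0\pmod4$ for all $b\in B$.
* $C\le\mathbb F_3^{I_4}$ is a self-orthogonal code invariant under $H_B=(B\cap\mathbb F_2^{I_4})^\perp\le\{\pm1\}^{I_4}$. Here $\perp$ refers to the pairing $h^b=\prod_{i\in b}h_i$.

We identify data that differ by coordinate sign changes of $C$.

Section 4 constructs an algebra $E_S$ for each block, and Section 5 constructs algebras $T_{C,H}$ supported on $I_4$. Given a datum, put
$$E=T_{C,H_B}\boxtimes\mathop{\boxtimes}_{S\in\Pi}E_S,\qquad B_E=(B\cap\mathbb F_2^{I_4})\oplus\bigoplus_{S\in\Pi}B_S,$$
$$A(\Pi,B,C)=\bigoplus_{b\in B/B_E}J^b\otimes E. \tag{1}$$

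**Theorem B.** Let $r$ and $m_1,\dots,m_r$ be arbitrary.

1. The map $(\Pi,B,C)\mapsto A(\Pi,B,C)$ is a bijection from data to isomorphism classes of extensions of $U$ lying in $\mathcal P$.
2. Every extension $V$ of $U$ is a simple current extension of $V^0$, its largest $U$-submodule lying in $\mathcal P$. The extensions with a given $V^0$ correspond bijectively to the $\operatorname{Aut}(V^0/U)$-orbits of groups of integral-weight simple currents of $V^0$ with no nontrivial member in $\mathcal P$.

**Theorem C.** Suppose that no $m_i$ is $4$, $10$ or $28$, that each of $2$ and $6$ occurs at most once, and that $3$ and $8$ do not both occur. Then every extension of $U$ is a simple current extension.

In particular, the $\mathbb Z_m$-code algebras of [AYY] exhaust the extensions of $K(\mathfrak{sl}_2,m)^{\otimes\ell}$ for $m\notin\{2,4,6,10,28\}$.

Theorem B classifies extensions in terms of codes and groups of simple currents; it does not enumerate these. No lattice realization is claimed for the non-code extensions. As a supplement, Section 8 turns the module count of [YY] into a closed formula.

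When all levels are odd, Theorem C follows quickly from [DNO], and the coincidences behind the blocks appear in [DMNO, DNO]. The main new step is Theorem 3.2. It shows that, outside an integral subcategory, exceptional behaviour is detected on one or two factors, even in the presence of fixed points. It is modelled on Ribet's lemma for subgroups of products of perfect groups.

## 2. Tools

All braided fusion categories below are over $\mathbb C$ and pseudo-unitary. They carry the canonical twist, which braided equivalences preserve. We write $d$ for Frobenius–Perron dimension, $\mathcal C_{\rm pt}$ for the subcategory spanned by invertible objects, and $\mathcal C^{\rm rev}$ for $\mathcal C$ with reversed braiding. A category is *integral* if all dimensions are integers. An object is *pointed* if it lies in $\mathcal C_{\rm pt}$.

*Algebra* means connected étale algebra. Algebras have trivial twist [Sch, Lemma 2.2.4]. For an algebra $R\in\mathcal C$, let $\mathcal C_R$ be the fusion category of $R$-modules and $\mathcal C_R^0$ the braided subcategory of local modules. We use the following standard facts [KO, DMNO].

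* The tensor functor $F=-\otimes R$ is left adjoint to the forgetful functor, and $F(Y)\otimes_RZ$ has underlying object $Y\otimes Z$.
* A module $Z$ has dimension $d(Z)/d(R)$ in $\mathcal C_R$, and $d(\mathcal C_R)=d(\mathcal C)/d(R)$.
* $F(X)$ is local exactly when $X$ centralizes $R$, and $F$ is braided on such objects. The twist of a local module is that of its underlying object.

For a fusion subcategory $\mathcal B$, let $R\cap\mathcal B$ be the largest subobject of $R$ in $\mathcal B$. By adjunction, $F$ is fully faithful on $\mathcal B$ if $R\cap\mathcal B=\mathbf1$.

**(T1)** If $U$ is strongly rational and its non-vacuum irreducible modules have positive weight, then $\operatorname{Rep}U$ is modular and pseudo-unitary [H, DJX, DLN]. Extensions $V$ correspond to algebras in $\operatorname{Rep}U$, and $\operatorname{Rep}V\simeq(\operatorname{Rep}U)^0_V$ [KO, HKL, CKM]. In a modular category, the centralizer of $\mathcal C_{\rm ad}$ is $\mathcal C_{\rm pt}$ [GN].

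**(T2)** If $A$ is an algebra, so is $A\cap\mathcal B$. Algebras containing $R$ are the same as algebras in $\mathcal C_R^0$ [DNO, Lemma 3.1, Corollary 3.3].

**(T3)** Let $A\in\mathcal C\boxtimes\mathcal D$ be an algebra, and put $A_1=A\cap\mathcal C$ and $A_2=A\cap\mathcal D$. There are fusion subcategories $\mathcal K\subset\mathcal C^0_{A_1}$, $\mathcal L\subset\mathcal D^0_{A_2}$ and a braided equivalence $\phi:\mathcal K^{\rm rev}\to\mathcal L$ such that $A$, over $A_1\boxtimes A_2$, is the canonical algebra
$$\Delta_\phi=\bigoplus_{X\in\operatorname{Irr}\mathcal K}X^*\boxtimes\phi(X).$$
Every such $\phi$ gives an algebra [DNO, Theorem 3.6].

**(T4)** The sum over a group $\Gamma$ of invertible objects with trivial twist has an algebra structure, unique up to isomorphism, with automorphism group $\Gamma^*$. Every pointed algebra has this form [DMNO]. A pointed algebra in $\mathcal C_R^0$ is called a *simple current extension* of $R$.

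**(T5)** Put $n=m+2$. The object $[a]$ has dimension $\sin\frac{(a+1)\pi}n/\sin\frac\pi n$ and twist $e^{2\pi\mathrm i\,a(a+2)/4n}$. The product $[a]\otimes[a']$ is the sum of the $[c]$ with $c\equiv a+a'\pmod2$ and $|a-a'|\le c\le\min(a+a',2m-a-a')$. The Müger centre of $\mathcal P_m$ is $(\mathcal P_m)_{\rm pt}$.

Up to isomorphism, the algebras in $\mathcal P_m$ other than $\mathbf1$ are the following [KO; DMNO, §6.4].

* $R_m=[0]\oplus[m]$, for $4\mid m$. All its modules in $\mathcal P_m$ are local, and they form a nondegenerate category $\mathcal Q_m$. Its simple objects are the $F[a]$ with $a$ even and $a<m/2$, and the two summands $X_\pm$ of $F[m/2]$. The nontrivial automorphism of $R_m$ exchanges $X_\pm$. The category $\mathcal Q_4$ is pointed, with group $\mathbb F_3$ and twist $e^{2\pi\mathrm ix^2/3}$. Also $\mathcal Q_8\simeq\mathcal P_3^{\rm rev}\boxtimes\mathcal P_3^{\rm rev}$, with factors generated by $X_+$ and $X_-$.
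* $E_{(10)}=[0]\oplus[6]$, for $m=10$. Its simple local modules in $\mathcal P_{10}$ are $F[0]$ and $F[10]$.
* $E_{(28)}=[0]\oplus[10]\oplus[18]\oplus[28]$, for $m=28$. Its local modules form a copy of $\mathcal P_3$. The nontrivial simple one is $[6]\oplus[12]\oplus[16]\oplus[22]$.

The following standard lemma reduces the problem to the adjoint subcategory.

**Lemma 2.1.** Every algebra $A\in\mathcal C$ is a simple current extension of $A^0=A\cap\mathcal C_{\rm ad}$.

*Proof.* The universal grading of $\mathcal C$ has trivial component $\mathcal C_{\rm ad}$ [GN]. Work in $\mathcal C^0_{A^0}$, which inherits the grading. There the degree-zero part of $A$ is $\mathbf1$. If $X$ is a simple summand of $A$, then $X^*\otimes X$ has degree zero, so
$$\operatorname{End}_A(X\otimes A)\cong\operatorname{Hom}(X^*\otimes X,A)=\mathbb C.$$
Thus $X\otimes A$ is a simple $A$-module with a nonzero map to $A$. Hence $X\otimes A\cong A$ and $d(X)=1$. ∎

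## 3. Reduction to pairs

Call a braided fusion category $\mathcal B$ an *atom* if it satisfies three conditions.

* **(A1)** $\mathcal B$ is not integral, and its Müger centre is $\mathcal B_{\rm pt}$.
* **(A2)** Every noninvertible simple object generates $\mathcal B$.
* **(A3)** For every noninvertible simple $X$ there is a simple $Y$ such that $\mathbf1$ is the only invertible summand of $Y^*\otimes Y$, and $Y\otimes X$ has two simple summands of different dimensions.

**Lemma 3.1.** Let $\mathcal B$ satisfy (A3), let $\mathcal M$ be a braided fusion category, and let $R\in\mathcal B_{\rm pt}\boxtimes\mathcal M$ be an algebra. Let $Z$ be a simple $R$-module in $\mathcal B\boxtimes\mathcal M$ containing a simple object $X\boxtimes M$ with $X$ noninvertible. Choose $Y$ as in (A3). Then
$$\operatorname{Hom}_R(F(W),Z\otimes_RZ^*)\ne0$$
for some noninvertible simple summand $W$ of $Y^*\otimes Y$.

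*Proof.* A simple $R$-module is a summand of the free module on any of its simple subobjects. Since $R\in\mathcal B_{\rm pt}\boxtimes\mathcal M$, the $\mathcal B$-components of these subobjects differ by invertible objects. In particular, they all have the same dimension.

The underlying object of $F(Y)\otimes_RZ$ contains $(Y\otimes X)\boxtimes M$. By (A3), this module is therefore not simple. Hence
$$2\le\dim\operatorname{End}_R(F(Y)\otimes_RZ)=\dim\operatorname{Hom}_R\bigl(F(Y^*\otimes Y),Z\otimes_RZ^*\bigr).$$
The summand $\mathbf1$ of $Y^*\otimes Y$ contributes exactly one, and all other summands are noninvertible. ∎

**Theorem 3.2.** Let $\mathcal N$ be an integral braided fusion category and $\mathcal B_1,\dots,\mathcal B_t$ atoms. Put
$$\mathcal C=\mathcal N\boxtimes\mathcal B_1\boxtimes\cdots\boxtimes\mathcal B_t,\qquad \mathcal C^\flat=\mathcal N\boxtimes(\mathcal B_1)_{\rm pt}\boxtimes\cdots\boxtimes(\mathcal B_t)_{\rm pt}.$$
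Let $A\in\mathcal C$ be an algebra with $A\cap\mathcal B_i=\mathbf1$ for all $i$. Then there are disjoint pairs $\{i,j\}$ and braided equivalences $\phi_{ij}:\mathcal B_i^{\rm rev}\to\mathcal B_j$ such that:

1. $A$ contains the algebra $\Delta=\boxtimes\,\Delta_{\phi_{ij}}$;
2. as a $\Delta$-module, $A$ is a sum of modules $X\otimes\Delta$ with $X\in\mathcal C^\flat$.

*Proof.* Put $A_{ij}=A\cap(\mathcal B_i\boxtimes\mathcal B_j)$ for $i\ne j$.

*Step 1: if every $A_{ij}$ is pointed, then $A\in\mathcal C^\flat$.* We induct on $t$, the case $t=0$ being trivial. Write $\mathcal C=\mathcal B_t\boxtimes\mathcal D$ and $R=A\cap\mathcal D$. By induction, $R\in\mathcal D^\flat$. By (T3),
$$A=\bigoplus_{X\in\operatorname{Irr}\mathcal K}X^*\boxtimes\phi(X),\qquad \mathcal K\subset\mathcal B_t,\quad \phi:\mathcal K^{\rm rev}\simeq\mathcal L\subset\mathcal D_R^0.$$

Suppose a simple $Z\in\mathcal L$ has underlying object outside $\mathcal D^\flat$. Then some simple subobject of $Z$ has a noninvertible $\mathcal B_j$-component, with $j<t$. Lemma 3.1 gives a noninvertible simple $W\in\mathcal B_j$ and a nonzero map $F(W)\to Z\otimes_RZ^*$.

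Since $R\cap\mathcal B_j=\mathbf1$, the module $F(W)$ is simple. It is thus a summand of $Z\otimes_RZ^*$, so it lies in $\mathcal L$ and equals some $\phi(X)$. But then $X^*\boxtimes W\subset A_{tj}$, contrary to the assumption that $A_{tj}$ is pointed.

So every $Z\in\mathcal L$ has underlying object in the integral category $\mathcal D^\flat$. Its dimension $d(Z)/d(R)$ is a rational algebraic integer. Hence $\mathcal L$ and $\mathcal K$ are integral. By (A1) and (A2), $\mathcal K$ is pointed. Therefore $A\in\mathcal C^\flat$.

*Step 2: the general case.* We again induct on $t$. By Step 1 we may assume that some $A_{ij}$ is not pointed. By (T3) and (A2), $A_{ij}=\Delta_\phi$ for an equivalence $\phi:\mathcal B_i^{\rm rev}\to\mathcal B_j$.

The free module functor $\mathcal B_i\to(\mathcal B_i\boxtimes\mathcal B_j)_{\Delta_\phi}$ is fully faithful. Both sides have the same dimension, since $d(\Delta_\phi)=d(\mathcal B_i)=d(\mathcal B_j)$. So it is an equivalence. The module $X\otimes\Delta_\phi$ is local exactly when $X$ lies in the Müger centre of $\mathcal B_i$. By (A1),
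$$\mathcal C^0_{\Delta_\phi}\simeq\bigl(\mathcal N\boxtimes(\mathcal B_i)_{\rm pt}\bigr)\boxtimes\mathop{\boxtimes}_{l\ne i,j}\mathcal B_l.$$
Regard $A$ as an algebra in this category. It still meets each remaining $\mathcal B_l$ trivially, because $\operatorname{Hom}_{\Delta_\phi}(X\otimes\Delta_\phi,A)=\operatorname{Hom}(X,A)$. The induction hypothesis finishes the proof. ∎

## 4. The atoms of $\mathfrak{sl}_2$ and the blocks

**Lemma 4.1.** The following are atoms: $\mathcal P_m$ for $m=3$ or $m\ge5$; $\mathcal Q_m$ for $4\mid m$ and $m\ge12$; and $\mathcal P_3^{\rm rev}$.

*Proof.* For $n\ge5$, the number $d[2]=1+2\cos(2\pi/n)$ lies in $(1,3)$ and equals $2$ only for $m=4$. For $m\ge12$ we have $d(X_\pm)=1/(2\sin(\pi/n))>1$, so $\mathcal Q_m$ has no nontrivial invertible objects. With (T5), this proves (A1) in all cases.

In $\mathcal P_m$, let $X=[a]$ be noninvertible. Then $X\otimes X$ contains the generator $[2]$, which gives (A2). For (A3), take $Y=X$ if $a\ne m/2$; then $[m]\not\subset X\otimes X$. If $a=m/2$, then $m\ge8$ and we take $Y=[2]$. Indeed,
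$$Y\otimes Y=[0]\oplus[2]\oplus[4],\qquad Y\otimes X\supset[m/2]\oplus[m/2-2].$$

In $\mathcal Q_m$, (A3) holds with $Y=X^*$. Each $F[a]$ with $0<a<m/2$ generates, because $[a]$ generates $\mathcal P_m$. By Lemma 3.1 with $R=R_m$ and $Y=[2]$, the object $X_\pm\otimes X_\pm^*$ contains $F[2]$ or $F[4]$; both are simple since $4<m/2$. So $X_\pm$ generates too.

Finally, the axioms are invariant under reversing the braiding. ∎

**Lemma 4.2.** Let $\mathcal B_1,\mathcal B_2$ be atoms from Lemma 4.1. A braided equivalence $\mathcal B_1^{\rm rev}\to\mathcal B_2$ exists exactly when $\mathcal B_1=\mathcal B_2=\mathcal P_6$ or $\{\mathcal B_1,\mathcal B_2\}=\{\mathcal P_3,\mathcal P_3^{\rm rev}\}$. It is then unique up to isomorphism.

*Proof.* The rank and the order $o$ of the twist are unchanged by reversal. Since $[2j]$ has twist $e^{2\pi\mathrm i\,j(j+1)/n}$, they are as follows.

| Category | $o$ | Rank |
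|---|---|---|
| $\mathcal P_m$, $m$ odd | $n$ | $(o-1)/2$ |
| $\mathcal P_m$, $m$ even | $n/2$ | $o$ |
| $\mathcal Q_m$ | $n/2\ge7$ | $(o+3)/2$ |

These invariants distinguish all the listed atoms except $\mathcal P_3$ and $\mathcal P_3^{\rm rev}$. It remains to decide which atoms are equivalent to their own reverse. Let $\tau=e^{4\pi\mathrm i/n}$ be the twist of $[2]$. Since $n\ge5$, we have $\tau\ne\bar\tau$.

In $\mathcal P_m$, the simple objects of dimension $d[2]$ are $[2]$ and, for even $m$, the object $[m-2]$, whose twist is $(-1)^{m/2}\tau$. Self-reversal forces $\bar\tau=-\tau$, so $m=6$.

In $\mathcal Q_m$, the simple objects of dimension $d[2]$ are $F[2]$ and possibly both of $X_\pm$, which have equal twists. An odd number of these objects have twist $\tau$, and an even number have twist $\bar\tau$. Self-reversal is impossible.

For existence at $m=6$, use the conformal embedding $L_6(\mathfrak{sl}_2)^{\otimes2}\subset L_1(\mathfrak{so}_9)$ arising from $\mathbb C^9=\mathbb C^3\otimes\mathbb C^3$ [DMNO, §6.4]. It gives an algebra in $\mathcal P_6\boxtimes\mathcal P_6$ containing $[2]\boxtimes[4]$. By (T5) it meets each factor trivially. By (T3) and (A2) it is $\Delta_\phi$ for an equivalence $\phi:\mathcal P_6^{\rm rev}\to\mathcal P_6$.

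For uniqueness, let $\Phi$ be a braided autoequivalence of $\mathcal P_3$ or $\mathcal P_6$. It fixes the class of $Y=[2]$, since in $\mathcal P_6$ the objects $[2]$ and $[4]$ have different twists. Morphisms between tensor powers of $Y$ are generated by the cup, the cap and the trivalent vertex [MPS].

Choose $u:\Phi(Y)\cong Y$ preserving the cap, and hence the cup. The vertex is then multiplied by a scalar $\lambda$. The bigon is a nonzero multiple of the identity, so $\lambda^2=1$. Replacing $u$ by $-u$ if necessary gives $\lambda=1$. The tensor powers of $u$ now define a monoidal isomorphism $\Phi\cong\mathrm{id}$. ∎

**The block algebras.** The algebras $E_{(10)}$ and $E_{(28)}$ are those of (T5). For a block $(6,6)$, let $E_S=\Delta_\phi$, with $\phi$ from Lemma 4.2.

Every other block consists of one index of level $8$ and one or two *partners* of level $3$ or $28$. Take $R_8$ at the first index, $\mathbf1$ at each partner of level $3$, and $E_{(28)}$ at each partner of level $28$. In the category of local modules, the first index supplies two copies of $\mathcal P_3^{\rm rev}$ and each partner supplies one copy of $\mathcal P_3$. Join the partners to distinct copies of $\mathcal P_3^{\rm rev}$ by canonical algebras. By (T2), this defines $E_S$.

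The two possible assignments of partners are exchanged by the automorphism of $R_8$. Together with Lemma 4.2, this shows that $E_S$ is well defined up to isomorphism. In every case the invertible summands of $E_S$ are exactly the $J^b$ with $b\in B_S$.

## 5. Level four

Let $\mathcal T=\mathcal P_4^{\boxtimes s}$ and $R=R_4^{\boxtimes s}=\bigoplus_bJ^b$. The group $G=\operatorname{Aut}R=\{\pm1\}^s$ acts on $J^b$ by $h^b$. The category $\mathcal T_R=\mathcal Q_4^{\boxtimes s}$ is pointed with group $\mathbb F_3^s$, on which $G$ acts by sign changes. By (T2) and (T4), the algebras over $R$ are indexed by self-orthogonal codes $C\le\mathbb F_3^s$. Denote them by $T_C$.

We have $T_C\cap\mathcal T_{\rm pt}=R$. So an isomorphism $T_C\to T_{C'}$ restricts to an element $g\in G$ with $gC=C'$. Conversely, every such $g$ extends, by the uniqueness in (T4). In particular, there is an exact sequence
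$$1\to C^*\to\operatorname{Aut}T_C\to\operatorname{Stab}_G(C)\to1.$$
Since $|C|$ is odd, the Schur–Zassenhaus theorem shows that each $H\le\operatorname{Stab}_G(C)$ has a lift to $\operatorname{Aut}T_C$, unique up to conjugacy.

Let $T_{C,H}$ be the fixed subalgebra of such a lift. The invariant nondegenerate pairing $T_C\otimes T_C\to T_C\to\mathbf1$ stays nondegenerate on the fixed part. So $T_{C,H}$ is étale [KO, Theorem 3.3].

**Lemma 5.1.**

1. Every algebra in $\mathcal T$ is isomorphic to some $T=T_{C,H}$. We have $H^\perp=\{b:J^b\subset T\}$, and $C$ is unique up to sign changes.
2. An invertible local $T$-module $X$ with $X\otimes_TX\cong T$ has the form $J^b\otimes T$.

*Proof.* Let $T=T_{C,H}$. Then $T\cap\mathcal T_{\rm pt}=R^H$, which gives the formula for $H^\perp$. Multiplication by $J^b\subset R$ identifies $J^b\otimes T$ with the eigenspace of $H$ in $T_C$ for the character $h\mapsto h^b$. Thus
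$$T_C=\bigoplus_{b\in\mathbb F_2^s/H^\perp}J^b\otimes T. \tag{2}$$
By (T4), $T$ determines $T_C$, and hence determines $C$ up to $G$.

Now let $T$ be any algebra in $\mathcal T$. The modules $J^b\otimes T$ are local and invertible, with trivial twist. The kernel of $b\mapsto J^b\otimes T$ is $\{b:J^b\subset T\}$; write it as $H^\perp$. By (T4), the right side of (2) is an algebra. It contains every $J^b$, so it contains $R$ and equals some $T_C$. The group $H$ acts on its $b$-th summand by $h^b$. This lifts the action on $R$ and has fixed algebra $T$. So $T\cong T_{C,H}$, proving part 1.

For part 2, the category $\mathcal T_{T_C}$ is pointed with group $\mathbb F_3^s/C$, which has odd order. Hence $X\otimes_TT_C\cong T_C$. By adjunction, $X$ is one of the summands in (2). ∎

## 6. Proofs of Theorems B and C

### Proof of Theorem B(1)

*Existence.* Each $J^b$ centralizes $\mathcal P$ and has twist $(-1)^{\sum_{i\in b}m_i/2}$. Given a datum, the modules $J^b\otimes E$, $b\in B$, are therefore local and invertible with trivial twist. Moreover, $J^b\otimes E\cong E$ exactly when $J^b\subset E$, that is, when $b\in B_E$. By (T4), formula (1) defines an algebra, uniquely up to isomorphism.

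*Injectivity.* Let $A=A(\Pi,B,C)$. Its invertible summands are the $J^b$ with $b\in B$, so $A$ determines $B$.

Let $\mathcal T$ be the product of the level-four factors. If $b\in B$ and $J^b\otimes E$ has a summand in $\mathcal T$, then $b$ agrees outside $I_4$ with a word of $\bigoplus B_S$. This forces $b\in B_E$. Hence $A\cap\mathcal T=T_{C,H_B}$, which determines $C$ up to signs.

To recover $\Pi$, define the *locus* of a simple object of $\mathcal P$ to be the set of indices at which its component is noninvertible. The summands of $A$ and of $E$ have the same loci. The construction of the $E_S$ shows the following.

* An index $i$ of level $10$ or $28$ lies in a block of $\Pi$ exactly when $\{i\}$ occurs as a locus.
* If $i$ has level $6$ or $8$, then $\{i\}$ never occurs. For $j\ne i$, the locus $\{i,j\}$ occurs exactly when $i$ and $j$ lie in the same block of $\Pi$.

These conditions determine $\Pi$.

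*Surjectivity.* Let $A\in\mathcal P$ be an algebra. For $i\notin I_4$ put $A_i=A\cap\mathcal P_{m_i}$. By (T2), regard $A$ as an algebra in
$$\mathcal T\boxtimes\mathop{\boxtimes}_{i\notin I_4}(\mathcal P_{m_i})^0_{A_i}.$$
It meets each factor indexed by $i\notin I_4$ trivially. Indeed, by adjunction a simple object $M$ of that factor occurs in $A$ with multiplicity $\dim\operatorname{Hom}_{A_i}(M,A)=\dim\operatorname{Hom}_{A_i}(M,A_i)$.

By (T5), each such factor is one of the following:

* a pointed category, if $m_i\le2$ or $A_i=E_{(10)}$;
* an atom $\mathcal P_m$ or $\mathcal Q_m$ from Lemma 4.1, including the copy of $\mathcal P_3$ obtained when $A_i=E_{(28)}$;
* a product of two atoms $\mathcal P_3^{\rm rev}$, if $A_i=R_8$.

Apply Theorem 3.2, taking $\mathcal N$ to be the product of $\mathcal T$ and the pointed factors. By Lemma 4.2, each resulting pair is of one of two kinds. It joins two indices of level $6$, or it joins one of the two atoms at an index of level $8$ to an index of level $3$ or one with $A_i=E_{(28)}$.

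Group together the indices joined in this way, and add as singletons the remaining indices with $A_i=E_{(10)}$ or $E_{(28)}$. This gives a set $\Pi$ of disjoint blocks. The algebra $A$ contains the product $E'$ of the $E_S$, $S\in\Pi$, and the remaining $A_i$, each of which is $\mathbf1$ or $R_{m_i}$.

By Theorem 3.2(2), $A$ is an algebra in $\mathcal T\boxtimes\mathcal S$, where $\mathcal S$ is the pointed category spanned by the $E'$-modules $J^b\otimes E'$ with $b\cap I_4=\emptyset$.

Apply (T3) to this product, and put $T=A\cap\mathcal T$. The group of simple objects of $\mathcal S$ has exponent at most two. The same holds for $\mathcal S^0_{A\cap\mathcal S}$, and hence for the subcategory $\mathcal K\subset\mathcal T_T^0$ given by (T3). By Lemma 5.1, $T\cong T_{C,H}$ and the simple objects of $\mathcal K$ have the form $J^b\otimes T$.

Thus, as a module over $E=T\boxtimes\mathop{\boxtimes}_{S\in\Pi}E_S$, the algebra $A$ is a sum of modules $J^b\otimes E$. Put $B=\{b:J^b\subset A\}$. This is a group containing each $B_S$. It satisfies the congruence condition because $A$ has trivial twist, and $H=H_B$ by Lemma 5.1. By adjunction, $J^b\otimes E$ occurs in $A$ exactly when $b\in B$. Hence $A\cong A(\Pi,B,C)$ by (T4). ∎

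### Proof of Theorem B(2)

By Lemma 2.1, $V$ is the sum over a group $\Gamma$ of simple currents of $V^0$. By the definition of $V^0$, no nontrivial member of $\Gamma$ lies in $\mathcal P$.

Conversely, such a group with integral weights gives a unique algebra over $V^0$ by (T4). Simple $V^0$-modules are homogeneous for the universal grading of $\operatorname{Rep}U$, so this algebra meets $\mathcal P$ exactly in $V^0$. Finally, an isomorphism of extensions preserves the part lying in $\mathcal P$. Two groups therefore give isomorphic extensions exactly when they are conjugate under $\operatorname{Aut}(V^0/U)$. ∎

### Proof of Theorem C

There are no blocks and $I_4=\emptyset$. By Theorem B, $V^0=\bigoplus_{b\in B}J^b$, and $V$ is a sum of invertible local $V^0$-modules. Let $M$ be one of them, and let $X=X_1\boxtimes\cdots\boxtimes X_r$ be a simple $U$-submodule of $M$. We show that $X$ is invertible.

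If $m_i=1$, then $\operatorname{Rep}U_i$ is pointed. Suppose $m_i\ge3$, and let $Y=[2]$ in the $i$-th factor. Since $m_i\ne4$, the object $Y\otimes Y$ has no nontrivial invertible summand. So $F(Y)$ is a simple local $V^0$-module, and so is $F(Y)\otimes_{V^0}M$.

The twist of $Y\otimes M$ is therefore scalar. By the balancing identity, the double braiding of $Y$ with $M$ is a scalar $\lambda$. That of $Y\otimes Y$ with $M$ is $\lambda^2$. Since $Y\subset Y\otimes Y$, we get $\lambda=1$. Hence $X_i$ centralizes $\mathcal P_{m_i}=(\operatorname{Rep}U_i)_{\rm ad}$, and it is invertible by (T1).

Thus at most one component $X_j$ is noninvertible, and in that case $m_j=2$. If $b\in B$ and $J^b\otimes X\cong X$, then $b\subset\{j\}$, and the congruence condition forces $b=0$. So $F(X)$ is simple. It maps nontrivially to $M$, whence $F(X)\cong M$ and $d(X)=1$. ∎

## 7. Proof of Theorem A

We recall the following from [YY, §§3–4]. The VOA $U^0$ is strongly rational, and its non-vacuum irreducible modules have positive weight. The irreducible modules are $U^{a,l}$, with $0\le a\le k-1$ and $l\in\mathbb Z_{2k}$, subject only to $U^{a,l}\cong U^{k-1-a,l+k}$. In fusion products, $a$ follows the $\mathfrak{sl}_2$ rules at level $k-1$ and $l$ is additive. As a module for $U^0\otimes V_{\mathbb Z\gamma}$,
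$$[a]\otimes L_1(\mathfrak{sl}_2)=\bigoplus_{l\equiv a\ (2)}U^{a,l}\otimes V_{\mathbb Z\gamma+l\gamma/2k}. \tag{3}$$

**Lemma 7.1.** $U^0$ has level $k-1$, and $L_m(\mathfrak{sl}_2)$ and $K(\mathfrak{sl}_2,m)$ have level $m$.

*Proof.* The affine case is immediate from the fusion rules. Those for $U^0$ show that $(\operatorname{Rep}U^0)_{\rm ad}$ is spanned by the $U^{a,0}$ with $a$ even.

By (3) with $a=0$, the VOA $L_{k-1}(\mathfrak{sl}_2)\otimes L_1(\mathfrak{sl}_2)$ is a pointed algebra in $\operatorname{Rep}U^0\boxtimes\operatorname{Rep}V_{\mathbb Z\gamma}$ meeting the first factor trivially. Adjoint objects centralize it. Its free module functor is therefore braided and fully faithful on $(\operatorname{Rep}U^0)_{\rm ad}$. By (3) and adjunction, it sends $U^{a,0}$ to $[a]\otimes L_1(\mathfrak{sl}_2)$. So its image is $\mathcal P_{k-1}$.

For $K(\mathfrak{sl}_2,m)$, use the fusion rules and the decomposition
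$$[a]=\bigoplus_jM^{a,j}\otimes V_{\mathbb Z\gamma+(a-2j)\gamma/2m},\qquad\langle\gamma,\gamma\rangle=2m,$$
recalled in [YY, §2.2]. The adjoint subcategory is spanned by the $M^{a,a/2}$ with $a$ even. The same argument sends $M^{a,a/2}$ to $[a]$. ∎

*Proof of Theorem A(1).* All factors of $U=(U^0)^{\otimes\ell}$ have the same level $k-1\notin\{2,4,6,10,28\}$. By Theorem C, every extension is a sum $\bigoplus_{\xi\in D}U_\xi$ over an even code. By (T4), it is isomorphic to $U_D$, and its automorphisms fixing $U$ pointwise form $D^*$. The $U$-module structure determines $D$.

Let $V$ be a super-extension, and let $V_{\mathbb Z}$ be the superalgebra of the odd lattice $\mathbb Z$. The even part
$$(V_{\bar0}\otimes V_{2\mathbb Z})\oplus(V_{\bar1}\otimes V_{2\mathbb Z+1})$$
of $V\otimes V_{\mathbb Z}$ is an extension of $U\otimes V_{2\mathbb Z}$. The new factor has level $1$, so Theorem C applies. Hence $V=\bigoplus_{\xi\in D}U_\xi$ for a code $D$ on which parity is a nonzero homomorphism. Thus $D$ is odd.

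The vertex operators of $V$ and $U_D$ on $U_\xi\times U_\eta$ differ by a nonzero scalar $c(\xi,\eta)$, since the space of intertwining operators is one-dimensional. Associativity and skew-symmetry make $c$ a symmetric $2$-cocycle with values in $\mathbb C^\times$. Such a cocycle is a coboundary, so $V\cong U_D$. ∎

*Proof of Theorem A(2).* For $k=7,11,29$, use the block algebras of types $(6,6)$, $(10)$ and $(28)$. For $k=5$, use $T_C$ with $C=\langle(1,1,1)\rangle$. Each has a noninvertible summand.

For $k=3$, the modules $U^{0,0},U^{1,0},U^{2,0}$ span an Ising category $\mathcal I$. Its Witt class has order $16$ [DMNO, §6.4], so $\mathcal I^{\boxtimes16}$ contains an algebra of dimension $2^{16}$. Only $2^{15}$ invertible objects of $\mathcal I^{\boxtimes16}$ have trivial twist. This algebra is therefore not pointed. ∎

## 8. A closed formula for the number of modules

The count in [YY, Theorem 6.7] is a sum over orbits of irreducible $(U^0)^{\otimes\ell}$-modules. It can be evaluated in terms of the code alone. By Theorem A, the result applies to every extension when $k\notin\{3,5,7,11,29\}$.

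**Proposition 8.1.** Let $D$ be even and $\chi\in D^*$. Let $n_\chi$ be the number of irreducible $\chi$-twisted $U_D$-modules. If $k$ is even, then $n_\chi=k^{2\ell}/|D|^2$. If $k$ is odd, put $\varepsilon=(-1)^{(k-1)/2}$ and $D_2=D\cap\{0,k\}^\ell$, and identify words of $D_2$ with their supports. Then
$$n_\chi=\frac{k^{2\ell}}{|D|^2}\sum_{\xi,\eta,\zeta\in D_2}\chi(\zeta)\,\varepsilon^{|\xi\cap\eta|+|\zeta\cap(\xi\cup\eta)|}\,k^{-|\xi\cup\eta\cup\zeta|}.$$

*Proof.* We use [YY, Lemma 6.5, Theorem 6.6]. For $X=\bigotimes_jU^{a_j,l_j}$, put
$$\chi_X(\zeta)=\prod_je^{2\pi\mathrm i\,\zeta_j((k-1)l_j-ka_j)/2k}.$$
The stabilizer $D_X$ is trivial for even $k$; in that case set $\varepsilon=1$. For odd $k$, it consists of the words of $D_2$ supported where $a_j=(k-1)/2$.

The orbit of $X$ contributes $|\operatorname{rad}D_X|$ irreducible $\chi_X$-twisted modules, where the radical is taken for the bicharacter $\varepsilon^{|\xi\cap\eta|}$. The sum of this bicharacter over $D_X\times D_X$ is $|D_X|\,|\operatorname{rad}D_X|$. Character orthogonality gives
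$$n_\chi=\frac1{|D|^2}\sum_X\ \sum_{\xi,\eta\in D_X}\ \sum_{\zeta\in D}\varepsilon^{|\xi\cap\eta|}\,\overline{\chi(\zeta)}\,\chi_X(\zeta).$$

Sum over $X$ first, one coordinate at a time. Each irreducible $U^0$-module has two labels $(a,l)$. The sum over $l$ vanishes unless $\zeta_j=0$, or $k$ is odd and $\zeta_j=k$. Outside $\xi\cup\eta$, these two cases contribute $k^2$ and $k$. On $\xi\cup\eta$, they contribute $k$ and $\varepsilon k$. Multiplying the contributions proves both formulas. ∎
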